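\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{thmagain}{Theorem \ref{thm:planar}}
\numberwithin{equation}{section}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\ii}{i}

\begin{document}

\title{Disjoint cycles in graphs of large face-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of disjoint, jointly nonseparating cycles guaranteed in a graph of face-width $k$ on a closed orientable surface of genus $g$ has order $g\log k/\log g$, for $(\log g)^2\le k\le g$. We then bound the face-width needed for a planarizing set of cycles from below by a multiple of $g^{1/6}$ and from above by a multiple of $\sqrt g\log g$. Thus the exponential bounds of Thomassen and Yu can be replaced by a power of the genus, but not by any power of its logarithm.
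\end{abstract}
\maketitle

\section{Introduction}

A graph which is embedded densely enough in a surface contains disjoint cycles along which the handles of the surface can be cut. This paper is about how many handles can be cut at a given density, and what density is needed to cut them all. Density is measured by face-width (definitions are in Section \ref{sec:prelim}).

The question goes back to Thomassen \cite{Thomassen}. He proved that a triangulation of the orientable surface of genus $g$ with no noncontractible cycle shorter than $8(d+1)(2^g-1)$ contains $g$ cycles, pairwise at distance at least $d$, which cut the surface into a planar one. Such a set of cycles is called \emph{planarizing}, and he used it to five-color locally planar graphs. Yu \cite{Yu} generalized the theorem, again with an exponential bound, and planarizing cycles have become a standard way of reducing problems on surfaces to the plane; see \cite[Section 5.11]{MT}. For five-coloring, Postle and Thomas \cite{PT} later showed by other means that a width of order $\log g$ is enough. One may then ask whether the same is true for planarizing cycles. We know of no earlier lower bound that exceeds a power of $\log g$.

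Let $N(g,k)$ be the largest integer $h$ such that every graph of face-width at least $k$ on the closed orientable surface of genus $g$ contains $h$ disjoint cycles whose union does not separate the surface. Our main result determines the order of this function.

\begin{thm}\label{thm:main}
For all sufficiently large $g$ and all integers $k$ with $(\log g)^2\le k\le g$,
\[
\frac18\,\frac{g\log k}{\log g}\ \le\ N(g,k)\ \le\ 7\,\frac{g\log k}{\log g}.
\]
\end{thm}

In particular, cutting a fixed proportion of the handles requires a power of the genus. The proof gives better constants in this range.

\begin{cor}\label{cor:power}
Let $0<\alpha\le1$ and $k=\lceil g^\alpha\rceil$. Then
\[
1-e^{-\alpha}\ \le\ \liminf_{g\to\infty}\frac{N(g,k)}{g}\ \le\ \limsup_{g\to\infty}\frac{N(g,k)}{g}\ \le\ 6\alpha .
\]
\end{cor}

Our second result concerns the least $k$ for which $N(g,k)=g$, which we denote by $f(g)$. It shows that $f$ grows polynomially. It does not determine the exponent, which we leave open.

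\begin{thm}\label{thm:planar}
There are constants $c,C>0$ such that for all $g\ge2$,
\[
c\,g^{1/6}\ \le\ f(g)\ \le\ C\sqrt g\,\log g .
\]
Moreover, for every integer $d\ge1$, a graph of face-width at least $Cd\sqrt g\log(gd)$ on the surface of genus $g$ has a planarizing set of cycles which are pairwise at distance at least $d$.
\end{thm}

The closest earlier results are about total length, not about disjoint cycles in a given graph. Guth, Parlier and Young \cite{GPY} showed by a volume comparison that pants decompositions of a random hyperbolic surface have total length at least $g^{7/6-\varepsilon}$. Our examples come from adapting their method to partial cut systems and then discretizing, in the spirit of \cite{CHM}. Parlier \cite{Parlier} recently found cut systems of total length $O(g^{3/2}\sqrt{\log g})$ by removing handles in batches, and the upper bound of Theorem \ref{thm:planar} follows his scheme. What allows us to turn curves into disjoint cycles is Proposition \ref{prop:transfer}. It says that, up to a logarithmic factor, a graph of face-width $k$ has room for $k$ parallel strands along every edge of some cut graph.

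Section \ref{sec:prelim} contains the definitions and the results we quote. In Section \ref{sec:main} we prove Proposition \ref{prop:transfer}, and then the two bounds of Theorem \ref{thm:main} together with Corollary \ref{cor:power}. Theorem \ref{thm:planar} is proved in Section \ref{sec:planar}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is a closed orientable surface of genus $g\ge2$, graphs are finite, and $\log$ is the natural logarithm. For a graph $G$ embedded in $S$ and a closed curve $D:S^1\to S$, let $\crs(G,D)$ be the number of $z\in S^1$ with $D(z)\in G$. The \emph{face-width} of $G$ is the minimum of $\crs(G,D)$ over noncontractible $D$. Its \emph{edge-width} is the length of a shortest noncontractible cycle. Disjoint cycles are always vertex-disjoint. If $G$ has face-width $k\ge2$, then it has a subgraph of face-width $k$ whose faces are disks bounded by cycles \cite[Section 5.5]{MT}.

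A set of disjoint simple closed curves is \emph{nonseparating} if the complement of its union is connected. Equivalently, the curves are independent in $H_1(S;\mathbb Z/2)$. Such a set has at most $g$ elements, and it is \emph{planarizing} if it has exactly $g$. We write $\ii(\cdot,\cdot)$ for geometric intersection number.

A \emph{cut graph} is an embedded graph $T$ of maximum degree at most $3$ whose complement is an open disk. It is connected and has cycle rank $2g$. A regular neighborhood $R(T)$ consists of a disk for each vertex and a band for each edge. The \emph{co-core} of an edge is an arc crossing its band from one side to the other. A set of disjoint simple closed curves has \emph{load at most $t$} on $T$ if it can be isotoped into $R(T)$ so that it meets each co-core at most $t$ times in total. If $\gamma_1,\dots,\gamma_h$ is such a set, and $D$ crosses $T$ transversally $m$ times away from the vertices, then
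\begin{equation}\label{eq:load}
\sum_i\ii(\gamma_i,D)\le tm,
\end{equation}
because $D$ can be homotoped to pass through $R(T)$ only along $m$ co-cores.

We use the following two results on embedded graphs.

\begin{enumerate}
\item[(S)] (Schrijver \cite{Schrijver}.) Let $G$ have positive face-width, and let $\gamma_1,\dots,\gamma_h$ be disjoint noncontractible simple closed curves. If $\sum_i\ii(\gamma_i,D)<\crs(G,D)$ for every noncontractible closed curve $D$, then $G$ contains disjoint cycles homotopic to $\gamma_1,\dots,\gamma_h$.
\item[(D)] (Delecroix, Fontaine and de Mesmay \cite[Theorem 1.1]{DFM}.) A simplicial triangulation of $S$ is \emph{$k$-irreducible} if it has edge-width at least $k$ and no edge contraction preserves this property. Such a triangulation has at most $966k^2g$ edges.
\end{enumerate}
Schrijver's theorem asks for the weak inequality for all $D$, and for the strict one when $D$ is what he calls doubly odd. A doubly odd curve must meet $G$ when the face-width is positive. So contractible curves satisfy his conditions automatically, and (S) follows.

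We also need some facts about Weil--Petersson volumes, all due to Mirzakhani. Let $V_{g,n}(y_1,\dots,y_n)$ be the volume of the moduli space of hyperbolic surfaces of genus $g$ with geodesic boundaries of lengths $y_1,\dots,y_n$. Put $V_{g,n}=V_{g,n}(0,\dots,0)$ and $V_g=V_{g,0}$. A \emph{random surface} is one chosen according to the normalized volume on the moduli space of closed surfaces of genus $g$.

\begin{enumerate}
\item[(M1)] (The integration formula \cite{Mirz07}.) For $1\le h\le g$, the expected number of nonseparating sets of $h$ closed geodesics of total length at most $\Lambda$ on a random surface is at most
\[
\frac{1}{h!\,V_g}\int_{x_i\ge0,\ \sum x_i\le\Lambda}V_{g-h,2h}(x_1,x_1,\dots,x_h,x_h)\,x_1\cdots x_h\,dx .
\]
\item[(M2)] (\cite[Section 3]{Mirz13}.) We have
\[
V_{g,n}(y)=\sum_{d_1+\dots+d_n\le3g-3+n}c_d\prod_i\frac{(y_i/2)^{2d_i}}{(2d_i+1)!},\qquad 0\le c_d\le V_{g,n}.
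\]
Also $V_{g,n+4}\le V_{g+1,n+2}$, and $V_{g-1,2}/V_g\to1$. Hence $V_{g-h,2h}\le2V_g$ for large $g$ and $1\le h\le g$.
\item[(M3)] (\cite[Section 4]{Mirz13}.) There is $\varepsilon\in(0,1)$ such that, for large $g$, a random surface has a closed geodesic shorter than $\varepsilon$ with probability at most $1/4$.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first reduce the search for disjoint cycles to a problem about loads. The lower bound then comes from finding curves of small load, and the upper bound from a volume estimate.

\subsection{From loads to disjoint cycles}

\begin{prop}\label{prop:transfer}
Let $A=10^5$, and let $k$ be an integer with $k\ge A\log(gk)$. For every graph $G$ of face-width at least $k$ on $S$ there is a cut graph $T$ with the following property. If $\gamma_1,\dots,\gamma_h$ are disjoint noncontractible simple closed curves of load at most $k/(A\log(gk))$ on $T$, then $G$ contains disjoint cycles homotopic to them.
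\end{prop}

The cut graph will run between the clusters of a random partition. The partition is that of Miller, Peng and Xu \cite{MPX}, which Filtser \cite{Filtser} used to make small balls meet few clusters. We need the same for paths as long as the radius of a cluster.

\begin{lem}\label{lem:cluster}
Let $K$ be a connected graph with $n\ge4$ vertices, let $r\ge1$ be an integer, and put $\rho=2r\log n$. The vertices of $K$ can be partitioned into clusters so that
\begin{enumerate}
\item each cluster is spanned by a subtree of $K$ of radius at most $\rho$, and
\item any two vertices at distance at most $\rho$ are joined by a shortest path which meets at most $150\log n$ clusters.
\end{enumerate}
\end{lem}

\begin{proof}
Give each vertex $v$ an independent exponential random variable $\delta_v$ of mean $r$, and put
\[
\Phi(x)=\max_v\,\bigl(\delta_v-d(v,x)\bigr).
\]
The function $\Phi$ is nonnegative and $1$-Lipschitz. Almost surely each maximum is attained by a unique $v$, and we place $x$ in the cluster of $v$. By the triangle inequality, every shortest path from $v$ to $x$ then lies in this cluster, and $d(v,x)\le\delta_v$. The event $E$ that all $\delta_v$ are at most $\rho$ has probability at least $1-1/n$, and it implies (1).

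Fix a shortest path $P$ of length at most $\rho$. Mark every $r$th vertex of $P$, starting with the first, and call the marked vertices $x_1,\dots,x_J$. Then $J\le2\log n+1$, and each vertex of $P$ is within distance $r$ of a marked one. Consider the sequence $a_j=\lfloor\Phi(x_j)/r\rfloor$. Consecutive terms differ by at most $1$, and on $E$ we have $0\le a_1\le2\log n$. So on $E$ there are at most $(2\log n+1)3^{2\log n}\le n^4$ possible sequences.

Fix one such sequence $a$, and put
\[
\theta_v=\min_j\,\bigl(r(a_j+1)+d(v,x_j)\bigr).
\]
If $a$ occurs, then $\delta_v<\theta_v$ for every $v$. Suppose also that the cluster of $v$ contains a vertex $x$ of $P$, and choose $j$ with $d(x,x_j)\le r$. Then
\[
\delta_v-d(v,x_j)\ge\Phi(x)-r\ge\Phi(x_j)-2r\ge ra_j-2r,
\]
so that $\delta_v\ge\theta_v-3r$.

Let $z=1+e^{-3}$. Define $Y_v$ to be $0$ if $\delta_v\ge\theta_v$, to be $z$ if $\theta_v-3r\le\delta_v<\theta_v$, and to be $1$ otherwise. With $p_v=e^{-\theta_v/r}$ we have
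\[
\mathbb E\,Y_v\le1-p_v+(z-1)e^3p_v=1 .
\]
The $Y_v$ are independent. If $a$ occurs and $P$ meets more than $150\log n$ clusters, their product is at least $z^{150\log n}\ge n^7$. By Markov's inequality this has probability at most $n^{-7}$.

Now choose one path $P$ for each pair of vertices at distance at most $\rho$, and sum over paths and sequences. The probability that (1) or (2) fails is at most $1/n+n^2n^4n^{-7}<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Passing to a subgraph, we may assume that the faces of $G$ are disks bounded by cycles. The barycentric subdivision $K_0$ of $G$ is then a simplicial triangulation. Its edge-width is at least $k$: a cycle of length $\ell$ in $K_0$ can be pushed into the faces of $G$, except at its vertices, and so is homotopic to a curve meeting $G$ at most $\ell$ times. Conversely, a noncontractible curve $D$ with $\crs(G,D)=m<\infty$ is homotopic to a closed walk of length at most $2m$ in $K_0$, which passes through the barycenters of the faces visited by $D$.

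Contract edges of $K_0$ until a $k$-irreducible triangulation $K$ is reached. Each contraction is realized by a map $S\to S$ which is homotopic to the identity and does not lengthen walks. So $D$ is still homotopic to a closed walk of length at most $2m$ in $K$. By (D), the number $n$ of vertices of $K$ satisfies $\log n\le6\log(gk)$.

Apply Lemma \ref{lem:cluster} to $K$ with $r=\lfloor k/(20\log n)\rfloor\ge1$, so that
\[
k/20\le\rho\le k/10 .
\]
Extend the spanning trees of the clusters to a spanning tree $\tau$ of $K$. Let $T^+$ be the subgraph of the dual of $K$ consisting of all dual vertices and the edges dual to those outside $\tau$. The complement of $T^+$ is an open disk. Repeatedly deleting vertices of degree one from $T^+$ gives a cut graph $T$.

We claim that $T$ crosses no edge $e$ with both ends in the same cluster. This is clear if $e\in\tau$. Otherwise $e$ closes up a cycle with $\tau$ of length at most $2\rho+1<k$. This cycle bounds a disk, and it meets $T^+$ only on the edge dual to $e$. The part of $T^+$ inside the disk contains no cycle, since $S\setminus T^+$ is connected. So this part is deleted in forming $T$, together with the edge dual to $e$. This proves the claim.

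Now let $W$ be a noncontractible closed walk in $K$, of length $\ell\ge k$. Since $\lfloor\rho\rfloor\ge k/40$, we can divide $W$ into at most $41\ell/k$ walks of length at most $\rho$. Closed walks shorter than $k$ are contractible, so each of these is homotopic, relative to its endpoints, to a path $P$ as in part (2) of the lemma.

Replace the portion of $P$ between its first vertex and its last visit to the same cluster by the path in the tree of that cluster. This does not change the homotopy class, as the two paths form a closed walk of length at most $3\rho<k$. Then move to the next vertex of $P$ and repeat. The resulting walk enters each cluster at most once, so by the claim it crosses $T$ at most $150\log n$ times.

Altogether, $D$ is homotopic to a curve which crosses $T$ at most
\[
41\cdot\frac{2m}{k}\cdot150\cdot6\log(gk)\ <\ \frac{A\log(gk)}{k}\,m
\]
times. By \eqref{eq:load} we get $\sum_i\ii(\gamma_i,D)<m=\crs(G,D)$, and (S) applies.
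\end{proof}

\subsection{The lower bound}

We cut along many disjoint cycles of the cut graph at once, and then repeat. Each round at most doubles the load.

\begin{prop}\label{prop:double}
Let $T$ be a cut graph on $S$, let $j\ge1$ be an integer, and put $\lambda=2\log_2g+7$. There is a nonseparating set of at least $g(1-e^{-2j/\lambda})$ curves of load at most $2^j$ on $T$.
\end{prop}

\begin{proof}
We first recall an argument of Erd\H os and P\'osa \cite{EP}. It shows that a graph of maximum degree at most $3$ and cycle rank $b\le2g$ contains at least $b/\lambda$ disjoint cycles. It is enough to find, when $b>0$, a cycle such that deleting its vertices lowers the cycle rank by at most $\lambda$.

Take a component of positive rank and repeatedly delete vertices of degree one. If what remains is a cycle, use it. Otherwise suppress the vertices of degree two, to get a cubic multigraph with at most $4g$ vertices. This has a cycle of length $\ell\le2\log_2(4g)+2$. Deleting its vertices removes $\ell$ vertices, at most $2\ell$ edges and at most one component. So the rank drops by at most $\ell+1\le\lambda$.

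Now put $S_0=S$ and $T_0=T$. Suppose we have a closed surface $S_i$ of genus $g_i>0$, obtained from $S$ by cutting along a nonseparating set of curves and capping the boundary with disks. Suppose we also have a cut graph $T_i$ of $S_i$ such that $R(T_i)$ avoids the caps and lies in $R(T)$, and such that each co-core of $T$ meets $R(T_i)$ in at most $2^i$ co-cores of $T_i$.

Choose at least $2g_i/\lambda$ disjoint cycles of $T_i$. They form a nonseparating set in $S_i$, because $S_i\setminus T_i$ is connected and dense. They meet each co-core of $T$ at most $2^i$ times. Cut along them and cap, to get $S_{i+1}$, of genus
\[
g_{i+1}\le(1-2/\lambda)\,g_i .
\]
Cutting $R(T_i)$ along these cycles splits each band into at most two. The result is the neighborhood of a graph of maximum degree at most $3$ whose faces in $S_{i+1}$ are disks. Deleting edges between distinct faces until one face is left gives $T_{i+1}$.

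Stop after $j$ rounds, or earlier if the genus reaches zero. The curves chosen are disjoint in $S$ and form a nonseparating set. There are at least $g-g(1-2/\lambda)^j$ of them, and their load is at most $1+2+\dots+2^{j-1}<2^j$.
\end{proof}

Let $g$ be large and $(\log g)^2\le k\le g$. Then $\log(gk)\le2\log g$, so Propositions \ref{prop:transfer} and \ref{prop:double} can be combined with $j=\lfloor\log_2(k/(2A\log g))\rfloor$. They give
\begin{equation}\label{eq:lower}
N(g,k)\ge g\,(1-e^{-2j/\lambda}).
\end{equation}
As $\log g\le\sqrt k$, we have $j\ge\frac13\log_2k$ for large $g$, and so $2j/\lambda\ge\log k/(4\log g)$. Since $1-e^{-x}\ge x/2$ on $[0,1]$, the lower bound of Theorem \ref{thm:main} follows. If $k=\lceil g^\alpha\rceil$, then $2j/\lambda\to\alpha$, and \eqref{eq:lower} gives the lower bound of Corollary \ref{cor:power}.

\subsection{The upper bound}

Our examples are fine triangulations of random surfaces.

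\begin{prop}\label{prop:random}
There is a constant $B$ such that the following holds for all large $g$. If $k\ge3$, $1\le h\le g$ and $h!\ge(Bk)^{6g}$, then there is a triangulation of $S$ of face-width at least $k$ which contains no nonseparating set of $h$ disjoint cycles.
\end{prop}

\begin{proof}
Take $\varepsilon$ from (M3), and put $B=128/\varepsilon$, $L=64k/\varepsilon$ and $\Lambda=Lg$. We estimate the integral in (M1). For $\sum x_i\le\Lambda$, (M2) and the multinomial theorem give
\[
V_{g-h,2h}(x_1,x_1,\dots,x_h,x_h)\le2V_g\sum_{m=0}^{3g-3-h}\frac{\Lambda^{2m}}{(2m)!}\le2V_g\,L^{6g-2h}e^g .
\]
Also
\[
\int_{x_i\ge0,\ \sum x_i\le\Lambda}x_1\cdots x_h\,dx=\frac{\Lambda^{2h}}{(2h)!}\le L^{2h}e^g .
\]
So the probability that a random surface has a nonseparating set of $h$ geodesics of total length at most $\Lambda$ is at most
\[
\frac{2e^{2g}L^{6g}}{h!}\le\frac{2e^{2g}}{2^{6g}}\le\frac12 .
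\]
By (M3) there is a hyperbolic surface $X$ which has no such set and no closed geodesic shorter than $\varepsilon$.

Put $\delta=\varepsilon/(2k)$, and choose a maximal set of points of $X$ at pairwise distance at least $\delta$. The disks of radius $\delta/2$ about them are embedded and disjoint, and $X$ has area less than $4\pi g$. So there are at most $16g/\delta^2$ points. Their Delaunay cells are convex polygons inscribed in circles of radius at most $\delta$. Adding diagonals gives a triangulation $G$ whose edges and faces have diameter at most $2\delta$. It has no loops or multiple edges, as $4\delta<\varepsilon$.

A noncontractible curve meeting $G$ exactly $m$ times is homotopic to a curve of length at most $2\delta m$, obtained by straightening it in each face. Hence $m\ge\varepsilon/(2\delta)=k$, and $G$ has face-width at least $k$.

Finally, a set of disjoint cycles of $G$ has at most $16g/\delta^2$ edges, and so has total length at most $32g/\delta=\Lambda$. If it were a nonseparating set of $h$ cycles, its geodesic representatives would contradict the choice of $X$.
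\end{proof}

For large $g$ and $k\ge3$, put
\[
y=\frac{6g\log(Bk)}{\log\bigl(g/(e\log g)\bigr)}
\]
and $h=\lceil y\rceil$. Then $h\ge g/\log g$, so
\[
\log h!\ge h\log(h/e)\ge6g\log(Bk).
\]
If $h\le g$, Proposition \ref{prop:random} shows that $N(g,k)\le h-1<y$. If $h>g$, then $N(g,k)\le g<y$. In either case
\[
N(g,k)\le y=(6+o(1))\,\frac{g\log k}{\log g}
\]
as $g\to\infty$, uniformly for $k\ge(\log g)^2$. This completes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:power}.

\section{Growth of the planarizing width}\label{sec:planar}

Doubling becomes wasteful once most of the handles have been cut. To cut all of them we use nested subgraphs of a single cut graph, so that the loads of successive rounds add instead of multiplying. This is the scheme of \cite{Parlier}. The next lemma takes the place of the circle graph estimate used there. It avoids a logarithmic loss by selecting several groups of arcs at once.

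Consider pairs $x_i<y_i$ of points on a line, with all points distinct. A group of $p$ pairs is \emph{nested} if it can be numbered so that $x_1<\dots<x_p<y_p<\dots<y_1$. It is \emph{staggered} if $p\ge2$ and it can be numbered so that $x_1<\dots<x_p<y_1<\dots<y_p$.

\begin{lem}\label{lem:chords}
From $n\ge1$ pairs one can select at least $\sqrt{n/2}$, divided into groups with disjoint convex hulls, so that each group is nested or staggered.
\end{lem}

\begin{proof}
We use induction on $n$. Divide the line into two halves containing $n$ points each, and let $n_0$ be the number of pairs with a point in each half. If $n_0\ge n/2$, the Erd\H os--Szekeres theorem on monotone subsequences gives a single group of at least $\sqrt{n_0}$ pairs. Otherwise each half contains $(n-n_0)/2>n/4$ whole pairs, and induction gives at least $2\sqrt{n/8}=\sqrt{n/2}$ pairs in all.
\end{proof}

We will cut surfaces along arcs, keeping track of the Euler characteristic as in \cite{APP}. An arc joining two different boundary components merges them and preserves the genus. A nonseparating arc with both ends on one boundary component splits that component in two and lowers the genus by one.

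\begin{prop}\label{prop:sqrt}
For every cut graph $T$ on $S$ there is a planarizing set of curves of load at most $24\sqrt g$ on $T$.
\end{prop}

\begin{proof}
Let $H\subset T$ be a connected subgraph such that $R(H)$ has one boundary component and genus $h\ge1$. We will find an integer $m\ge\sqrt h/6$, a connected subgraph $H'\subset H$, and $m$ disjoint curves in $R(H)$ such that:
\begin{enumerate}
\item $R(H')$ has one boundary component and genus $h-m$;
\item the curves are independent in $H_1(R(H);\mathbb Z/2)$, and are disjoint from a copy of $R(H')$ shrunk into the interior of $R(H)$;
\item the curves meet each co-core of $T$ at most twice in total.
\end{enumerate}

Fix a spanning tree of $H$. There are $2h$ edges outside it, and we refer to their co-cores as arcs. Cutting $R(H)$ along a set of arcs amounts to deleting the corresponding edges, and it leaves the surface connected. Open up the circle $\partial R(H)$ to a line and apply Lemma \ref{lem:chords} to the endpoints of the arcs. At least $\sqrt h$ arcs are selected, and there are two cases.

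\medskip
\noindent Case (1): The nested groups contain $m\ge\sqrt h/2$ arcs. No two of these arcs have linked endpoints. So when we cut along them one at a time, each has both ends on one boundary component. The result is the neighborhood $R(H_1)$ of a subgraph $H_1$, and it has genus $h-m$ and $m+1$ boundary components.

Shrink $R(H_1)$ into the interior of $R(H)$, and take $m$ of its boundary components as our curves. Both $R(H_1)$ and its complement in $R(H)$ are connected, and they are joined along the remaining boundary component. So the $m$ curves do not separate $R(H)$, and are therefore independent. They satisfy (3), because $\partial R(H_1)$ runs along each band at most twice.

As long as there is more than one boundary component, some edge has different components on its two sides. Deleting it merges them and keeps the graph connected. After $m$ such deletions from $H_1$ we obtain $H'$.

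\medskip
\noindent Case (2): The staggered groups contain at least $\sqrt h/2$ arcs. In each group, match the first arc with the second, the third with the fourth, and so on, discarding the last arc if it is unmatched. This gives $m\ge\sqrt h/6$ couples. A couple $a,b$ has endpoints $x_a<x_b<y_a<y_b$, and the intervals $[x_a,x_b]$ and $[y_a,y_b]$ contain no endpoint of an arc from another couple.

The union of $a$, $b$ and these two intervals is a simple closed curve, and the $m$ curves so obtained are disjoint. After a small isotopy they satisfy (3). They are independent: the cycle formed by the edge of $a$ and the spanning tree crosses the curve of $a,b$ once and misses the others.

Cutting along $a$ splits the boundary in two, and cutting along $b$ then merges the two parts. The genus drops by one. The only change in the cyclic order of the boundary is that the two intervals are exchanged, so the other couples keep their pattern. We may therefore cut along all the couples in turn, and the result is $R(H')$. The curves lie in a thin neighborhood of $\partial R(H)$ and the arcs we have cut, so (2) holds.

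\medskip
Now start with $H=T$ and repeat the step, shrinking the neighborhood each time, until the genus is zero. Each round lowers $\sqrt h$ by at least $m/(2\sqrt h)\ge1/12$. So there are at most $12\sqrt g$ rounds. They produce $g$ disjoint curves of load at most $24\sqrt g$.

It remains to check that these curves are independent in $H_1(S;\mathbb Z/2)$. At each stage $R(H)$ has one boundary component, so its homology injects into that of $S$ and carries a nondegenerate intersection form. The curves of a given round are orthogonal to the homology of $R(H')$. Their span therefore meets that homology only in zero, while all later curves lie in $R(H')$. Together with (2), this proves independence.
\end{proof}

\begin{thmagain}
There are constants $c,C>0$ such that for all $g\ge2$,
\[
c\,g^{1/6}\ \le\ f(g)\ \le\ C\sqrt g\,\log g .
\]
Moreover, for every integer $d\ge1$, a graph of face-width at least $Cd\sqrt g\log(gd)$ on the surface of genus $g$ has a planarizing set of cycles which are pairwise at distance at least $d$.
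\end{thmagain}

\begin{proof}
For large $g$, apply Proposition \ref{prop:random} with $h=g$ and $k=\lfloor(g/e)^{1/6}/B\rfloor$. This is allowed since $g!\ge(g/e)^g$, and it gives $f(g)>k$. Decreasing $c$ takes care of the remaining values of $g$.

The upper bound on $f(g)$ follows from the case $d=1$ of the last statement, so we prove that. Let $k=\lceil Cd\sqrt g\log(gd)\rceil$, and let $G$ have face-width at least $k$. If $C$ is a large enough absolute constant, then
\[
\frac{k}{A\log(gk)}\ge72\,d\sqrt g .
\]
Take the cut graph $T$ given by Proposition \ref{prop:transfer} and the planarizing set given by Proposition \ref{prop:sqrt}. Replace each curve by $2d+1$ parallel copies. The load is now at most $24(2d+1)\sqrt g\le72d\sqrt g$, so all the copies are realized by disjoint cycles of $G$.

The $2d+1$ cycles in one homotopy class lie side by side in an annulus bounded by two of them. This annulus contains no cycle from another class. Keep the middle cycle of each class. These $g$ cycles form a planarizing set. A path from one of them to another must leave the annulus of the first, and in doing so it meets $d$ further disjoint cycles. So their pairwise distances are at least $d$.
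\end{proof}

We end with a comment on the gap that remains. The exponent $1/6$ and the constant $6$ in Corollary \ref{cor:power} have the same origin. Moduli space has dimension $6g-6$, so curves of average length $L$ contribute a factor of roughly $L^{6g}$ to the volume, and this has to make up for the factor $h!$ in (M1). If the count is sharp, then $f(g)=g^{1/6+o(1)}$. By Proposition \ref{prop:transfer}, this would follow from a version of Proposition \ref{prop:sqrt} with load $g^{1/6+o(1)}$, which we have not been able to prove.

\begin{thebibliography}{99}

\bibitem{APP}
J. W. Anderson, H. Parlier and A. Pettet, {\it Small filling sets of curves on a surface}, Topology Appl. 158, 84--92, 2011.

\bibitem{CHM}
\'E. Colin de Verdi\`ere, A. Hubard and A. de Mesmay, {\it Discrete systolic inequalities and decompositions of triangulated surfaces}, Discrete Comput. Geom. 53, 587--620, 2015.

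\bibitem{DFM}
V. Delecroix, O. Fontaine and A. de Mesmay, {\it On the size of $k$-irreducible triangulations}, arXiv:2603.20030, 2026.

\bibitem{EP}
P. Erd\H os and L. P\'osa, {\it On the maximal number of disjoint circuits of a graph}, Publ. Math. Debrecen 9, 3--12, 1962.

\bibitem{Filtser}
A. Filtser, {\it Scattering and sparse partitions, and their applications}, Proceedings of ICALP, 2020.

\bibitem{GPY}
L. Guth, H. Parlier and R. Young, {\it Pants decompositions of random surfaces}, Geom. Funct. Anal. 21, 1069--1090, 2011.

\bibitem{MPX}
G. L. Miller, R. Peng and S. C. Xu, {\it Parallel graph decompositions using random shifts}, Proceedings of SPAA, 196--203, 2013.

\bibitem{Mirz07}
M. Mirzakhani, {\it Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. 167, 179--222, 2007.

\bibitem{Mirz13}
M. Mirzakhani, {\it Growth of Weil--Petersson volumes and random hyperbolic surfaces of large genus}, J. Differential Geom. 94, 267--300, 2013.

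\bibitem{MT}
B. Mohar and C. Thomassen, {\it Graphs on Surfaces}, Johns Hopkins University Press, Baltimore, 2001.

\bibitem{Parlier}
H. Parlier, {\it The full length of short pants}, arXiv:2611.12473, 2026.

\bibitem{PT}
L. Postle and R. Thomas, {\it Hyperbolic families and coloring graphs on surfaces}, Trans. Amer. Math. Soc. Ser. B 5, 167--221, 2018.

\bibitem{Schrijver}
A. Schrijver, {\it Disjoint circuits of prescribed homotopies in a graph on a compact surface}, J. Combin. Theory Ser. B 51, 127--159, 1991.

\bibitem{Thomassen}
C. Thomassen, {\it Five-coloring maps on surfaces}, J. Combin. Theory Ser. B 59, 89--105, 1993.

\bibitem{Yu}
X. Yu, {\it Disjoint paths, planarizing cycles, and spanning walks}, Trans. Amer. Math. Soc. 349, 1333--1358, 1997.

\end{thebibliography}
\end{document}
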